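\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Stabilization of filtrations]{A short proof of stabilization of\\ filtrations between topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki proved that a filtration from a topology $\sigma$ to a finer, semiregular, $\kappa$-Baire topology $\tau$ reaches $\tau$ at a stage bounded in terms of the $\kappa$-Borel complexity, relative to $\sigma$, of a neighborhood basis of $\tau$. We give a short proof of this theorem, and of its companion for $\pi$-bases, in full generality. The argument is the classical proof that Borel sets have the Baire property, carried out along the filtration.
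\end{abstract}

\keywords{Filtration between topologies, $\kappa$-Baire spaces, $\kappa$-Borel sets}

\subjclass[2010]{03E15, 54H05}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Throughout, $X$ is a set and ``topology'' means a topology on $X$.}

Filtrations were introduced by Solecki in \cite{So3} as a common framework for the transfinite refinements of topologies that occur in descriptive set theory. Given topologies $\sigma\subseteq\tau$, a {\bf filtration from $\sigma$ to $\tau$} is a sequence of topologies $(\tau_\xi)_{\xi<\rho}$, indexed by an ordinal, such that $\tau_0=\sigma$ and, whenever $\gamma<\xi<\rho$, we have $\tau_\gamma\subseteq\tau_\xi\subseteq\tau$ and
\begin{equation}\label{E:fil}
\inte_{\tau_\xi}(F)=\inte_\tau(F)\quad\hbox{for every $\tau_\gamma$-closed set $F$.}
\end{equation}

The basic problem is to bound the stage at which a filtration arrives at $\tau$. A bound was found in \cite[Theorem~4.1]{So3} under regularity, metrizability, and Baire category hypotheses. The main theorem of \cite{So4}, which is Theorem~\ref{T:pi} below, removes all hypotheses on the intermediate topologies, asks only for semiregularity of $\tau$ in place of regularity, and replaces $\omega_1$ by any infinite cardinal $\kappa$. The purpose of this note is to give a simpler proof of that theorem. The second theorem of \cite{So4}, Theorem~\ref{T:sigma} below, follows in the same way.

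Both the earlier proof and ours approximate a ${\mathbf\Pi}^{\kappa,0}_{1+\xi}$ set $A$ by a $\tau_\xi$-closed set. In \cite{So4}, to our knowledge the only previous proof in this generality, the approximation is obtained by deleting from $X$ all $\tau_\xi$-open sets in which $A$ is small. Controlling the error requires two transfinite hierarchies of small sets, the $\xi_-$-slight and $\xi_+$-slight sets, defined by simultaneous recursion. A version of the Banach category theorem then shows that these sets are meager, and two further lemmas convert the approximation into a statement about neighborhoods.

Here the approximation is built directly from a presentation of $A$. In the usual proof that Borel sets have the Baire property \cite[Proposition~8.22]{Ke}, one passes through a complementation by replacing a closed set with its interior. Condition \eqref{E:fil} says that this replacement costs a single step of the filtration. The resulting induction takes a few lines, and it needs neither slight sets nor any passage from local to global smallness. Each of the two theorems then follows by two applications of the fact that a meager open set is empty.

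What is new is the proof, not the statements. Our one lemma, Lemma~\ref{L:app}, is also a consequence of \cite[Lemmas~4.1 and~4.2]{So4}, which give finer information on the error than the theorems need. The idea of such an approximation is older; see \cite[Lemma~4.8]{So3} and Louveau's argument with the Gandy--Harrington topology in \cite[Lemmas~8 and~9]{Lo}. The classical Baire property argument appears in \cite[Observation~2.7]{So4} as well, but without reference to a filtration. The reduction to regular open sets is taken from \cite{So4}. Our proofs of the two theorems use no result from these papers.

\section{Background information}

The definitions in this section are those of \cite{So4}.

{\bf Let $\sigma\subseteq\tau$ be topologies and let $\kappa$ be an infinite cardinal. Unless another topology is named, the operations $\inte$ and $\cl$, nowhere density, and regular openness refer to $\tau$, while Borel classes refer to $\sigma$.}

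\subsection{Bases and semiregularity}

A family $\mathcal A$ of sets, not necessarily open, is a {\bf neighborhood basis} of $\tau$ if, whenever $x\in U\in\tau$, some $A\in\mathcal A$ satisfies $x\in\inte(A)$ and $A\subseteq U$. It is a {\bf neighborhood $\pi$-basis} if each nonempty $U\in\tau$ includes some $A\in\mathcal A$ with $\inte(A)\neq\emptyset$. The topology generated by topologies $\tau_\xi$, $\xi<\alpha$, is denoted by $\bigvee_{\xi<\alpha}\tau_\xi$.

A set $U$ is {\bf regular open} if $U=\inte(\cl(U))$. We call $\tau$ {\bf semiregular} if the regular open sets generate it, and {\bf $\pi$-semiregular} if every nonempty $\tau$-open set has a nonempty regular open subset.

\subsection{$\kappa$-Baireness}

The topology $\tau$ is {\bf $\kappa$-Baire} if no nonempty $\tau$-open set can be covered by fewer than $\kappa$ nowhere dense sets.

\subsection{The ${\mathbf\Pi}$ and ${\mathbf\Sigma}$ classes}

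Let $\nu>0$ be a cardinal, possibly finite. The class ${\mathbf P}^\nu_0$ consists of the $\sigma$-closed sets. For $0<\xi<\nu^+$, a set belongs to ${\mathbf P}^\nu_\xi$ if its complement is a union of at most $\nu$ members of $\bigcup_{\gamma<\xi}{\mathbf P}^\nu_\gamma$. For $\xi<\kappa$, put
\[
{\mathbf\Pi}^{\kappa,0}_{1+\xi}=\bigcup\{{\mathbf P}^\nu_\xi\mid 0<\nu<\kappa,\ \xi<\nu^+\},
\]
and let ${\mathbf\Sigma}^{\kappa,0}_{1+\xi}$ be the class of complements of sets in ${\mathbf\Pi}^{\kappa,0}_{1+\xi}$. (In \cite{So4}, the ${\mathbf\Sigma}$ classes are defined by the dual recursion, which gives the same classes by De Morgan's laws.) The sets occurring in these classes are the {\bf $\kappa$-Borel sets}. The cardinal $\kappa$ is allowed to be singular.

\section{Stabilization of filtrations and descriptive complexity}

\subsection{The theorems}

The following statements are \cite[Theorems~3.1 and~3.3]{So4}.

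\begin{theorem}[Solecki]\label{T:pi}
Suppose that $\kappa$ is an infinite cardinal, $1\leq\alpha\leq\kappa$, and $\sigma\subseteq\tau$ are topologies. Suppose that $\tau$ is semiregular and $\kappa$-Baire, and that the sets in $\bigcup_{\xi<\alpha}{\mathbf\Pi}^{\kappa,0}_{1+\xi}$, relative to $\sigma$, include a neighborhood basis of $\tau$.
\begin{enumerate}
\item[(i)] For successor $\alpha$, every filtration $(\tau_\xi)_{\xi<\alpha+1}$ from $\sigma$ to $\tau$ satisfies $\tau_\alpha=\tau$.
\item[(ii)] For limit $\alpha$, every filtration $(\tau_\xi)_{\xi<\alpha}$ from $\sigma$ to $\tau$ satisfies $\bigvee_{\xi<\alpha}\tau_\xi=\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Solecki]\label{T:sigma}
Suppose that $\kappa$ is an infinite cardinal, $1\leq\alpha\leq\kappa$, and $\sigma\subseteq\tau$ are topologies. Suppose that $\tau$ is $\pi$-semiregular and $\kappa$-Baire, and that the sets in $\bigcup_{\xi<\alpha}{\mathbf\Sigma}^{\kappa,0}_{1+\xi}$, relative to $\sigma$, include a neighborhood $\pi$-basis of $\tau$.

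Then, for every filtration $(\tau_\xi)_{\xi<\alpha}$ from $\sigma$ to $\tau$, every nonempty $\tau$-open set has a nonempty subset belonging to $\bigvee_{\xi<\alpha}\tau_\xi$.
\end{theorem}

\subsection{The slowest filtration}

Put $(\sigma,\tau)_0=\sigma$. For $\xi>0$, let $(\sigma,\tau)_\xi$ be the topology generated by the sets $U\cap\inte(F)$, with $U$ open and $F$ closed in $(\sigma,\tau)_\gamma$ for some $\gamma<\xi$. These topologies, introduced in \cite[Section~2]{So3}, increase with $\xi$, are included in $\tau$, and satisfy \eqref{E:fil} by construction. So they form a filtration, and the two theorems yield \cite[Corollaries~3.5 and~3.6]{So4}:

\begin{corollary}
Under the hypotheses of Theorem~\ref{T:pi}, $(\sigma,\tau)_\alpha=\tau$. Under those of Theorem~\ref{T:sigma}, every nonempty $\tau$-open set has a nonempty subset in $(\sigma,\tau)_\alpha$, and even in $(\sigma,\tau)_{\alpha-1}$ when $\alpha$ is a successor.
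\end{corollary}

\section{Proofs of the main results}

{\bf In this section, $\tau$ is $\kappa$-Baire and $(\tau_\xi)_{\xi<\rho}$ is a filtration from $\sigma$ to $\tau$.}

\subsection{The lemma}

For a cardinal $0<\nu<\kappa$, write
\[
A=_\nu B
\]
if $A\triangle B$ can be covered by at most $\nu$ nowhere dense sets. The sets that can be so covered form an ideal closed under unions of at most $\nu$ sets: for finite $\nu$ they are just the nowhere dense sets, and for infinite $\nu$ we have $\nu\cdot\nu=\nu$. Hence $=_\nu$ is an equivalence relation that respects complements and unions of at most $\nu$ sets. Moreover,
\begin{equation}\label{E:baire}
A=_\nu B\quad\hbox{implies}\quad \inte(A)\subseteq\cl(B).
\end{equation}
Indeed, $\inte(A)\setminus\cl(B)$ is a $\tau$-open subset of $A\triangle B$, so it is empty, as $\tau$ is $\kappa$-Baire.

\begin{lemma}\label{L:app}
If $0<\nu<\kappa$, $\xi<\rho$, and $A\in{\mathbf P}^\nu_\xi$, then $A=_\nu F$ for some $\tau_\xi$-closed set $F$.
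\end{lemma}

\begin{proof}
We use induction on $\xi$. For $\xi=0$, take $F=A$. For $\xi>0$, write $X\setminus A=\bigcup_{i\in I}A_i$, where $|I|\leq\nu$, $A_i\in{\mathbf P}^\nu_{\gamma_i}$, and $\gamma_i<\xi$. By induction, $A_i=_\nu F_i$ for some $\tau_{\gamma_i}$-closed set $F_i$. Since $F_i$ is $\tau$-closed, $F_i\setminus\inte(F_i)$ is nowhere dense. Therefore
\[
X\setminus A\;=_\nu\;\bigcup_{i\in I}F_i\;=_\nu\;\bigcup_{i\in I}\inte(F_i).
\]
The last set is $\tau_\xi$-open by \eqref{E:fil}. Let $F$ be its complement.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:pi} and \ref{T:sigma}}

\begin{proof}[Proof of Theorem~\ref{T:pi}]
Let $\tau'$ be $\tau_\alpha$ in case (i) and $\bigvee_{\xi<\alpha}\tau_\xi$ in case (ii). In either case, for each $\xi<\alpha$, the topology $\tau_{\xi+1}$ is a term of the filtration and $\tau_{\xi+1}\subseteq\tau'\subseteq\tau$. By semiregularity, it is enough to show that each regular open set $U$ belongs to $\tau'$.

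Let $x\in U$. Choose $A\subseteq U$ with $x\in\inte(A)$ and $A\in{\mathbf P}^\nu_\xi$, for some $\xi<\alpha$ and $0<\nu<\kappa$. Lemma~\ref{L:app} gives a $\tau_\xi$-closed set $F$ with $A=_\nu F$. Applying \eqref{E:baire} in both directions, we get
\[
\inte(A)\subseteq\cl(F)=F\quad\hbox{and}\quad\inte(F)\subseteq\cl(A)\subseteq\cl(U).
\]
Taking interiors gives
\[
x\in\inte(A)\subseteq\inte(F)\subseteq\inte(\cl(U))=U.
\]
By \eqref{E:fil}, $\inte(F)\in\tau_{\xi+1}\subseteq\tau'$. As $x\in U$ was arbitrary, $U\in\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sigma}]
By $\pi$-semiregularity, it is enough to consider a nonempty regular open set $U$. Choose $A\subseteq U$ with $\inte(A)\neq\emptyset$ and $X\setminus A\in{\mathbf P}^\nu_\xi$, for some $\xi<\alpha$ and $0<\nu<\kappa$. Lemma~\ref{L:app}, applied to $X\setminus A$, gives $V\in\tau_\xi$ with $A=_\nu V$. By \eqref{E:baire},
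\[
\inte(A)\subseteq\cl(V)\quad\hbox{and}\quad V=\inte(V)\subseteq\cl(A)\subseteq\cl(U).
\]
The first inclusion shows that $V\neq\emptyset$, and the second that $V\subseteq\inte(\cl(U))=U$.
\end{proof}

\begin{remark}
A {\em weak filtration} \cite{So3} is defined by requiring in \eqref{E:fil} only that $\inte_{\tau_\xi}(F)$ be $\tau$-dense in $\inte_\tau(F)$. In that case $F\setminus\inte_{\tau_\xi}(F)$ is still nowhere dense, so the proof of Lemma~\ref{L:app} goes through with $\inte_{\tau_\xi}(F_i)$ in place of $\inte(F_i)$. The proof of Theorem~\ref{T:sigma} uses \eqref{E:fil} only through the lemma. Thus Theorem~\ref{T:sigma} holds for weak filtrations as well.
\end{remark}

\end{document}
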